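\documentclass[12pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\title[Distillation and error correction without Wigner negativity]{Entanglement distillation and bosonic error correction without Wigner negativity}
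\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaussian operations can neither distill Gaussian entanglement nor correct Gaussian noise. The standard ways around these no-go theorems use states or measurements whose Wigner distribution takes negative values, which raises the question of whether such negativity is necessary. We show that it is not, and we find exact thresholds. A two-mode squeezed thermal state can be distilled by Wigner-positive operations if and only if it is strictly purer than both of its marginals, that is, Gaussian steerable in both directions. In particular, every pure entangled Gaussian state can be so distilled. We give the corresponding characterization for all one-mode Gaussian channels; for pure loss the threshold is transmissivity $1/2$. Finally, we construct deterministic Wigner-positive codes for additive Gaussian noise, and prove that at low noise the absence of negativity costs asymptotically one qubit per channel use.
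\end{abstract}

\maketitle

\section{Introduction}
A state of $n$ bosonic modes is a positive operator $\rho$ on $L^2(\R^n)$ with trace one. In terms of its integral kernel, its \textit{Wigner distribution} is
\begin{equation}\label{eq:wigner}
W\rho(x,\xi)=\int_{\R^n}\rho\Big(x+\frac y2,x-\frac y2\Big)e^{-2\pi i\xi\cdot y}\,dy .
\end{equation}
We call $\rho$ \textit{Wigner positive} if $W\rho\geq0$, in which case $W\rho$ is a probability density.

By Hudson's theorem \cite{hudson,soto}, the pure Wigner-positive states are the Gaussian ones. F.~Nicola and F.~Riccardi \cite{NR} recently studied the same question on $2$-regular locally compact Abelian groups with a compact open subgroup. There the answer is governed by the doubling map: if $x\mapsto 2x$ preserves the measure, the pure Wigner-positive states are the stabilizer states, and otherwise there are none.

Mixed Wigner-positive states form a much larger class than Gaussian states. Likewise, the \textit{Wigner-positive operations}, which act on Wigner distributions through positive kernels (Definition \ref{def:wp}), form a much larger class than Gaussian operations. A circuit made of such elements can be simulated by sampling a classical trajectory, so that Wigner negativity is necessary for a computational speed-up \cite{mari,veitch}.

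For quantum communication, the known obstructions concern only the smaller class. Gaussian operations cannot distill entanglement from Gaussian states \cite{ESP,fiurasek,GC}, and they cannot correct Gaussian errors \cite{NFC}. The standard remedies are photon subtraction \cite{takahashi} and the pure grid states of Gottesman, Kitaev and Preskill \cite{GKP,NGJ}, and both involve Wigner negativity (see \cite{GFF} for the latter). One is thus led to ask whether the no-go theorems extend to all Wigner-positive operations, as the simulation theorem does. In other words, \textit{is Wigner negativity necessary to distill Gaussian states, or to correct Gaussian noise?} To our knowledge this question has not been settled. The closest results concern a different task. The remote creation of Wigner negativity from a Gaussian state is possible exactly in the presence of Gaussian steering \cite{WT,walschaers}, and this barrier persists under protocols in which one party is restricted to Gaussian operations \cite{chakrabarty}.

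We show that the answer is negative, and we determine how much noise can be tolerated without negativity. Two parties, Alice and Bob, share copies of a state $\rho$. We denote by $\cC(\rho)$ the closed cone generated by the states that they can obtain by local Wigner-positive operations, classical communication and postselection (Definition \ref{def:cone}). We consider the \textit{two-mode squeezed thermal states} $\rho_{a,b,c}$, namely the centered Gaussian states with covariance
\begin{equation}\label{eq:cov}
\begin{pmatrix} aI& cZ\\ cZ& bI\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad c\geq 0,
\end{equation}
in units where the vacuum has covariance $I$. The pure ones are the two-mode squeezed vacua $\psi_t=\rho_{t,t,\sqrt{t^2-1}}$, $t\geq1$, whose entanglement entropy is $\log t+O(1)$.

\begin{theorem}\label{thm:states}
The following conditions are equivalent for $\rho=\rho_{a,b,c}$.
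\begin{itemize}
\item[(a)] $\cC(\rho)$ contains a pure entangled state.
\item[(b)] $\cC(\rho)$ contains $\psi_t$ for every $t\geq1$.
\item[(c)] $ab-c^2<\min\{a,b\}$.
\end{itemize}
\end{theorem}

Condition (c) says that $\tr\rho^2>\max\{\tr\rho_A^2,\tr\rho_B^2\}$, where $\rho_A,\rho_B$ are the marginals. Equivalently, $\rho$ is steerable by Gaussian measurements in both directions \cite{WJD}. By comparison, Gaussian operations distill none of these states, and arbitrary operations distill all the entangled ones \cite{GDCZ}.

We next consider channels. A one-mode Gaussian channel $\cN$ acts in phase space by $z\mapsto Kz+\zeta$, where $K$ is a real $2\times2$ matrix and $\zeta$ is an independent Gaussian vector with covariance $\Sigma$. The cone $\cC(\cN)$ is defined as before, except that the parties share no entanglement at the outset, and Alice may send modes to Bob through $\cN$ at any stage.

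\begin{theorem}\label{thm:channels}
The following conditions are equivalent for a one-mode Gaussian channel $\cN$.
\begin{itemize}
\item[(a)] $\cC(\cN)$ contains a pure entangled state.
\item[(b)] $\cC(\cN)$ contains $\psi_t$ for every $t\geq1$.
\item[(c)] $\sqrt{\det\Sigma}<\min\{1,\det K\}$.
\end{itemize}
\end{theorem}

Our last result uses neither postselection nor classical communication. Let $\cN_u$ be the additive noise channel, with $K=I$ and $\Sigma=uI$. We say that $R\geq0$ is an \textit{achievable rate} if there are Wigner-positive channels $\mathcal E_k$, from one mode to $k$ modes, and $\mathcal D_k$, from $k$ modes to one mode, such that
\[
\big\|(\id\otimes\mathcal D_k\,\cN_u^{\otimes k}\,\mathcal E_k)\psi_{t_k}-\psi_{t_k}\big\|_1\to0\quad\text{as }k\to\infty,\qquad t_k=e^{kR}.
\]
Let $Q_W(u)$ be the supremum of the achievable rates.

\begin{theorem}\label{thm:rates}
For $0<u\leq1$ we have
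\[
\log\frac1u-1\leq Q_W(u)\leq\log\frac1u-1+u .
\]
Moreover, if $u<1/e$, there are Wigner-positive channels $\mathcal E_k,\mathcal D_k$ such that $\mathcal D_k\cN_u^{\otimes k}\mathcal E_k(\rho)\to\rho$ in trace norm for every one-mode state $\rho$.
\end{theorem}

Without the positivity requirement, the same definition gives the quantum capacity $Q(u)$ of $\cN_u$, in nats. It is known that $\log(2/u)-1\leq Q(u)\leq\log(2/u)-1+u/2$; see \cite{HW,PLOB}. Therefore
\[
Q(u)-Q_W(u)=\log2+O(u),
\]
so that at low noise Wigner negativity is worth one qubit per use of the channel.

The proofs adapt one idea from \cite{NR}. This idea, which goes back to Lieb \cite{lieb}, is that positivity turns an $L^1$ norm into an integral, and that comparison with an $L^2$ norm then forces rigidity. An operator-valued form of this argument gives the necessity of the conditions (c). Our constructions resemble \cite{NR} in that, for states attached to subgroups, positivity is decided by doubling. For lattices in $\R^{2n}$ the obstruction is a sign, which disappears when the symplectic annihilator of a lattice is its double. This yields mixed Wigner-positive grid states, whose lattice is denser by a factor $2$ per mode than that of a pure grid state. The theorems are sharp because this factor $2$ matches the first obstruction exactly.

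These grid states are used in the oscillator codes of \cite{NGJ}, with random symplectic lattices as in \cite{BS,HP}. For weakly entangled states we also need the \textit{Vertigo map} of \cite{vertigo}. That map is unbounded, and we show that it is a limit of bounded Wigner-positive operations.

Theorem \ref{thm:states} is proved in Section \ref{sec:main}, Theorem \ref{thm:channels} in Section \ref{sec:channels} and Theorem \ref{thm:rates} in Section \ref{sec:rates}. Section \ref{sec:examples} contains examples and describes what remains open.

\section{Notation and preliminaries}
\subsection{Notation}
We write $\cT_n$ for the trace class on $L^2(\R^n)$, with $\cT_0=\mathbb C$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. For $z=(x,\xi)$ and $z'=(x',\xi')$ in $\R^{2n}$ we set
\[
\bar z=(x,-\xi),\qquad [z,z']=\xi\cdot x'-\xi'\cdot x .
\]
Logarithms are natural. We will use the fact that positive trace-class operators converging weakly to a trace-class operator, with convergence of the traces, converge in trace norm \cite[Chapter 2]{simon}.

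\subsection{Phase-space analysis}
We refer to \cite{folland} for the following facts. The Weyl operators $w(x,\xi)f(y)=e^{2\pi i\xi\cdot(y-x/2)}f(y-x)$ satisfy
\begin{equation}\label{eq:ccr}
w(z)w(z')=e^{\pi i[z,z']}w(z+z').
\end{equation}
With $\Pi f(y)=f(-y)$, formula \eqref{eq:wigner} reads $WX(z)=2^n\tr(Xw(2z)\Pi)$ for $X\in\cT_n$. Hence $WX$ is continuous and $|WX|\leq2^n\|X\|_1$. From \eqref{eq:ccr} and $\Pi w(z)=w(-z)\Pi$ one gets
\begin{equation}\label{eq:twosided}
W\big(w(\mu)Xw(\mu')^*\big)(z)=e^{\pi i[\mu',\mu]}\,e^{2\pi i[\mu-\mu',z]}\;WX\Big(z-\frac{\mu+\mu'}2\Big).
\end{equation}
The map $W$ extends to a unitary operator from the Hilbert--Schmidt class onto $L^2(\R^{2n})$ (Moyal's formula), and $W(X^T)(z)=WX(\bar z)$. For every symplectic matrix $S$ there is a unitary $U_S$ with $U_Sw(z)U_S^*=w(Sz)$ and $W(U_SXU_S^*)=WX\circ S^{-1}$.

For $X\in\cT_n$ the function $\mu\mapsto\tr(Xw(\mu))$ is continuous and square integrable, and
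\begin{equation}\label{eq:char}
\tr(Xw(\mu))=\int WX(z)e^{2\pi i[\mu,z]}\,dz
\end{equation}
in the sense of $L^2$. By \cite[Lemma 3.1]{NR}, a continuous $f\in L^2$ with $\widehat f\geq0$ satisfies $\int\widehat f=f(0)$. Consequently,
\begin{equation}\label{eq:L1}
X\in\cT_n,\quad WX\geq0\qquad\Longrightarrow\qquad\|WX\|_{L^1}=\tr X .
\end{equation}

\subsection{Gaussian states and channels}
For a positive definite $2n\times2n$ matrix $\Gamma$ we consider the probability density
\[
G_\Gamma(z)=2^n(\det\Gamma)^{-1/2}e^{-2\pi z\cdot\Gamma^{-1}z},
\]
and we call $\Gamma$ its \textit{covariance}. The translates of $G_I$ are the Wigner distributions of the coherent states. If $n=1$, then $G_\Gamma$ is the Wigner distribution of a state if and only if $\det\Gamma\geq1$. A pair $(K,\Sigma)$ with $\Sigma\geq0$ defines a one-mode channel if and only if
\begin{equation}\label{eq:cp}
\sqrt{\det\Sigma}\geq|1-\det K|.
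\end{equation}
The \textit{pure loss channel} of transmissivity $\eta\in[0,1]$ has $K=\sqrt\eta\,I$ and $\Sigma=(1-\eta)I$. See \cite{weedbrook} for these facts.

Inverting \eqref{eq:cov}, we find that $W\rho_{a,b,c}(z_A,z_B)$ is a multiple of
\begin{equation}\label{eq:precision}
\exp\big(-2\pi(p_A|z_A|^2+p_B|z_B|^2-2m\,\bar z_A\cdot z_B)\big),
\end{equation}
where
\[
p_A=\frac b\Delta,\qquad p_B=\frac a\Delta,\qquad m=\frac c\Delta,\qquad \Delta=ab-c^2 .
\]
Here $\Delta\geq1$, because $\tr\rho_{a,b,c}^2=1/\Delta$. Under the law \eqref{eq:precision}, the vector $z_B-(m/p_B)\bar z_A$ is independent of $z_A$ and has covariance $I/p_B$.

\subsection{Wigner-positive operations}
The following is the class of operations considered in \cite{mari}.

\begin{definition}\label{def:wp}
A completely positive map $\Phi:\cT_n\to\cT_{n'}$ is \emph{Wigner positive} if there is a positive kernel $M(z,dz')$, with $\sup_zM(z,\R^{2n'})<\infty$, such that
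\[
W\big((\Phi\otimes\id)\rho\big)(z',v)\,dz'\,dv=\Big(\int_{\R^{2n}}M(z,dz')\,W\rho(z,v)\,dz\Big)dv
\]
for every $\ell\geq0$ and every Wigner-positive state $\rho$ of $n+\ell$ modes. It is a \emph{Wigner-positive channel} if, in addition, $\Phi$ preserves the trace and $M$ is a Markov kernel.
\end{definition}

The class is stable under composition and tensor products. It contains Gaussian channels, partial traces and the preparation of Wigner-positive states.

After multiplying a Wigner-positive map $\Phi$ by a small constant, we may assume that it does not increase the trace and that $M(z,\R^{2n'})\leq1$. Then $X\mapsto\tr X-\tr\Phi(X)$ is Wigner positive as well. Thus $\Phi$ is the successful branch of a two-outcome instrument in which neither branch uses negativity.

\begin{definition}\label{def:cone}
For a bipartite state $\rho$, we denote by $\cC(\rho)$ the trace-norm closure of the set of finite sums
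\[
\sum_j(\Phi_j\otimes\Psi_j)(\rho^{\otimes k}),\qquad k\geq1,
\]
where $\Phi_j$ and $\Psi_j$ are Wigner-positive maps acting on the modes of Alice and of Bob, respectively. The numbers of output modes are arbitrary.

For a one-mode channel $\cN$, we denote by $\cC(\cN)$ the smallest family of bipartite operators that contains the vacuum and is stable under sums, trace-norm limits, products $\Phi\otimes\Psi$ of Wigner-positive maps, and the transmission of a mode from Alice to Bob through $\cN$.
\end{definition}

Up to normalization, a finite sum as above is produced by choosing $j$ at random, applying the two instruments, and keeping the output if both succeed. Conversely, the output of a protocol with Wigner-positive local steps, conditioned on any event, is such a sum or a limit of such sums. If $\rho'\in\cC(\rho)$ is a state, then its tensor powers belong to $\cC(\rho)$, and therefore
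\begin{equation}\label{eq:transitive}
\cC(\rho')\subset\cC(\rho).
\end{equation}

\subsection{Lattices and doubling}\label{sec:lattices}
We call a lattice $\Lambda\subset\R^{2n}$ \textit{admissible} if $\Lambda=2^{-1/2}S\Z^{2n}$ with $S$ symplectic. It has covolume $2^{-n}$. We equip $\T_\Lambda=\R^{2n}/\Lambda$ with its Haar probability measure $d\theta$. The characters of $\T_\Lambda$ are the functions
\[
e_\mu(z)=e^{2\pi i[\mu,z]},\qquad\mu\in2\Lambda,
\]
and we have
\begin{equation}\label{eq:even}
e^{\pi i[\mu,\mu']}=1,\qquad\mu,\mu'\in2\Lambda .
\end{equation}
For a trigonometric polynomial $h=\sum c_\mu e_\mu$ on $\T_\Lambda$ we set $\Op(h)=\sum c_\mu w(\mu)$. By \eqref{eq:ccr} and \eqref{eq:even}, $\Op$ is a $*$-homomorphism. Hence, if $F=|h|^2$, then $\Op(F)\geq0$. By \eqref{eq:char}, the map $X\mapsto\tr(X\Op(F))$ is then Wigner positive, with kernel $F(z)$.

We recall the averaging argument of Buser and Sarnak \cite{BS} in the form we need.

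\begin{lemma}\label{lem:BS}
Let $\varphi\geq0$ be a nonzero Schwartz function on $\R^{2n}$. There is an admissible lattice $\Lambda$ such that
\[
\sum_{\lambda\in\Lambda\setminus\{0\}}\varphi(\lambda)\leq2^{n+1}\int\varphi .
\]
\end{lemma}
\begin{proof}
Set $\phi(z)=\varphi(z/\sqrt2)$, so that $\int\phi=2^n\int\varphi$. For $\delta>0$ and a real symmetric matrix $N$, the map $S(j,l)=(\delta^{-1}(j+Nl),\delta l)$ is symplectic. Choose the entries of $N$ on and above the diagonal independently and uniformly in $[0,1]$. For $l\in\Z^n\setminus\{0\}$, the map $N\mapsto Nl$ induces a surjective homomorphism of tori, so $Nl$ is uniform modulo $\Z^n$. Therefore
\[
\E\sum_{(j,l)\in\Z^{2n}\setminus\{0\}}\phi(S(j,l))=\sum_{j\neq0}\phi(j/\delta,0)+\delta^n\sum_{l\neq0}\int_{\R^n}\phi(x,\delta l)\,dx .
\]
As $\delta\to0$ the right-hand side tends to $\int\phi$. So the sum is at most $2\int\phi$ for some $\delta$ and $N$.
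\end{proof}

\section{Main result and proof}\label{sec:main}
We begin with the obstruction. For a bipartite trace-class operator $X$, where Alice holds $n$ modes, define the partial Wigner distribution
\[
W_AX(z)=2^n\tr_A\big(X\,(w(2z)\Pi\otimes I)\big),\qquad z\in\R^{2n}.
\]
Its values are trace-class operators on Bob's space. Let $\cP_A$ be the family of all $X\geq0$ such that $W_AX(z)\geq0$ for every $z$; such states are called remotely positive in \cite{chakrabarty}. We define $W_B$ and $\cP_B$ symmetrically.

\begin{lemma}\label{lem:obstruction}
The family $\cP_A$ is stable under sums, trace-norm limits, tensor products, and maps $\Phi\otimes\Psi$ with $\Phi$ Wigner positive and $\Psi$ completely positive. Every pure state in $\cP_A$ is a product state.
\end{lemma}
\begin{proof}
The first three properties are immediate. An operator $X\geq0$ lies in $\cP_A$ if and only if $\tr_B(X(I\otimes E))$ has a nonnegative Wigner distribution for every bounded $E\geq0$. The fourth property then follows from
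\[
\tr_B\big((\Phi\otimes\Psi)(X)\,(I\otimes E)\big)=\Phi\big(\tr_B(X\,(I\otimes\Psi^*E))\big).
\]
Finally, let $\rho\in\cP_A$ be a state. Positivity gives $\|W_A\rho(z)\|_1=\tr W_A\rho(z)=W\rho_A(z)$. Applying Moyal's formula to each matrix element of $W_A\rho$, we obtain
\[
\tr\rho^2=\int\|W_A\rho(z)\|_2^2\,dz\leq\int\|W_A\rho(z)\|_1^2\,dz=\int W\rho_A(z)^2\,dz=\tr\rho_A^2 .
\]
If $\rho$ is pure, then so is $\rho_A$, and $\rho$ is a product.
\end{proof}

We now turn to the constructions. The first one provides Wigner-positive states that are concentrated near an admissible lattice.

\begin{lemma}\label{lem:grid}
Let $\Lambda$ be admissible, and let $F_j=|h_j|^2$, $j\geq1$, be the Fej\'er kernels of $\T_\Lambda$ with respect to a basis of $\Lambda$. There are Wigner-positive states $\gamma_j$ of $n$ modes such that the probability densities
\[
F_j^\sharp(\theta)=\int_{\R^{2n}}W\gamma_j(z)F_j(z+\theta)\,dz,\qquad\theta\in\T_\Lambda,
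\]
converge weakly to the Dirac mass at $0$.
\end{lemma}
\begin{proof}
For $L>0$, let $\gamma$ be the mixture of coherent states whose centers have density proportional to $e^{-|z|/L}$. Then
\begin{equation}\label{eq:slow}
e^{-|v|/L}\,W\gamma(z)\leq W\gamma(z-v)\leq e^{|v|/L}\,W\gamma(z),\qquad z,v\in\R^{2n}.
\end{equation}
Fix $j$, write $h_j=\sum c_\mu e_\mu$, and put $H=\Op(h_j)$. By \eqref{eq:twosided} and \eqref{eq:even},
\[
W(H\gamma H^*)(z)=\sum_{\mu,\mu'}c_\mu\overline{c_{\mu'}}\,e_{\mu-\mu'}(z)\,W\gamma\Big(z-\frac{\mu+\mu'}2\Big).
\]
The sum is finite. By \eqref{eq:slow} we can therefore take $L$ so large that
\[
|W(H\gamma H^*)-F_j\,W\gamma|\leq j^{-1}W\gamma
\]
everywhere, and that the image of $W\gamma\,dz$ in $\T_\Lambda$ has density between $1/2$ and $2$. The positive operator $X=H\gamma H^*+j^{-1}\gamma$ then satisfies
\[
F_j\,W\gamma\leq WX\leq(F_j+2j^{-1})\,W\gamma .
\]
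In particular $WX\geq0$ and $\tr X\geq1/2$.

Set $\gamma_j=X/\tr X$. The image of $W\gamma_j\,dz$ in $\T_\Lambda$ is a probability measure with density at most $4(F_j+2j^{-1})$, so it converges weakly to the Dirac mass at $0$. The same is true of $F_j\,d\theta$. Since $F_j^\sharp$ is the density of the difference of two independent variables with these laws, the claim follows.
\end{proof}

The next lemma is the teleportation scheme of \cite{BK}, written in terms of Definition \ref{def:cone}.

\begin{lemma}\label{lem:teleport}
Let $\rho$ be a Wigner-positive two-mode state such that $z_B-\bar z_A$ has density $G_{uI}$ under $W\rho$. Let $\omega$ be a Wigner-positive state of $1+k$ modes. Then $(\id\otimes\cN_u^{\otimes k})\omega\in\cC(\rho)$, where Alice holds the first mode and Bob the others.
\end{lemma}
\begin{proof}
For $v\in\R^{2k}$ define $\Phi_v:\cT_k\to\cT_1$ by
\[
\Phi_v(X)=\tr_{2}\big(\omega\,(I\otimes w(v)X^Tw(v)^*)\big),
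\]
where $\tr_2$ is the trace over the last $k$ modes. This map is completely positive: if $\omega$ is pure, it is the conjugation by a Hilbert--Schmidt operator. By Moyal's formula it acts on Wigner distributions through the kernel $M(z,dz_0)=W\omega(z_0,\bar z+v)\,dz_0$, whose mass is at most $2^k$. So $\Phi_v$ is Wigner positive.

Let $X_v\in\cC(\rho)$ be obtained from $\rho^{\otimes k}$ when Alice applies $\Phi_v$ and Bob conjugates by $w(v)$. It depends continuously on $v$, and
\[
WX_v(z_0,z)=\int W\omega(z_0,\bar z_A+v)\,W\rho^{\otimes k}(z_A,z-v)\,dz_A .
\]
By \eqref{eq:L1} we have $\int\tr X_v\,dv=1$, so $\int X_v\,dv$ exists and belongs to the closed cone $\cC(\rho)$. With the substitution $z_B=z-v$, its Wigner distribution becomes
\[
\iint W\omega\big(z_0,z-(z_B-\bar z_A)\big)\,W\rho^{\otimes k}(z_A,z_B)\,dz_A\,dz_B ,
\]
which is that of $(\id\otimes\cN_u^{\otimes k})\omega$.
\end{proof}

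We now describe the encoding, which follows \cite{NGJ} but uses the mixed states of Lemma \ref{lem:grid}. Fix $n\geq1$ and $\alpha=\cosh2r>1$, and put $\vartheta=\tanh 2r$. We label $n+1$ modes by $0,\dots,n$, and define a symplectic matrix $S$ by
\[
S^{-1}(z_0,\dots,z_n)=(z_0\cosh r+\bar z_1\sinh r,\ z_1\cosh r+\bar z_0\sinh r,\ z_2,\dots,z_n).
\]
Given an admissible lattice $\Lambda\subset\R^{2n}$, the encoding is the Wigner-positive channel
\begin{equation}\label{eq:encoder}
\mathcal E(X)=U_S(X\otimes\gamma_j)U_S^*,\qquad X\in\cT_1 .
\end{equation}
Let $\zeta$ have density $G_{uI}$ in $\R^{2(n+1)}$, and write $S^{-1}\zeta=(f_0,f)$ with $f=(f_1,\dots,f_n)$. The pair $(f_0,f_1)$ has covariance \eqref{eq:cov} with $a=b=u\alpha$ and $c=u\sinh2r$. Hence $f$ has density
\begin{equation}\label{eq:G}
G(f)=\frac1\alpha\Big(\frac2u\Big)^n\exp\Big(-\frac{2\pi}u\Big(\frac{|f_1|^2}\alpha+|f_2|^2+\dots+|f_n|^2\Big)\Big),
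\end{equation}
and
\begin{equation}\label{eq:f0}
f_0=g+\vartheta\bar f_1,
\end{equation}
where $g$ is a centered Gaussian vector, independent of $f$, with covariance $(u/\alpha)I$. With this notation,
\begin{equation}\label{eq:decoded}
U_S^*\,\cN_u^{\otimes(n+1)}(\mathcal E(X))\,U_S=\E\big[w(f_0)Xw(f_0)^*\otimes w(f)\gamma_jw(f)^*\big].
\end{equation}

\begin{proposition}\label{prop:heralded}
Let $\rho$ be as in Lemma \ref{lem:teleport}, with $u<1$. Then $\psi_t\in\cC(\rho)$ for every $t\geq1$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:BS} and \eqref{eq:G}, we can choose $\Lambda$ such that
\begin{equation}\label{eq:theta}
\sum_{\lambda\in\Lambda\setminus\{0\}}\frac{G(\lambda)}{G(0)}\leq\frac{2^{n+1}}{G(0)}=2\alpha u^n .
\end{equation}
Apply Lemma \ref{lem:teleport} to $\omega=(\id\otimes\mathcal E)\psi_t$. Bob then undoes $U_S$ and applies $X\mapsto\tr(X\Op(F_j))$ to the modes $1,\dots,n$. Set
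\[
\Psi(f)=\E_g\big[w(g+\vartheta\bar f_1)\,\psi_t\,w(g+\vartheta\bar f_1)^*\big],
\]
where the Weyl operators act on Bob's mode. This is a state, which depends continuously on $f$. Since $\tr(w(f)\gamma_jw(f)^*\Op(F_j))=F^\sharp_j(f)$, formula \eqref{eq:decoded} shows that $\cC(\rho)$ contains
\[
\int_{\R^{2n}}F_j^\sharp(f)G(f)\Psi(f)\,df=2^{-n}\int_{\T_\Lambda}F_j^\sharp(\theta)\sum_{\lambda\in\Lambda}(G\Psi)(\theta+\lambda)\,d\theta .
\]
The last sum is a continuous function from $\T_\Lambda$ to the trace class. Letting $j\to\infty$ and using Lemma \ref{lem:grid}, we get
\[
\Psi(0)+\sum_{\lambda\neq0}\frac{G(\lambda)}{G(0)}\Psi(\lambda)\in\cC(\rho).
\]
The state $\Psi(0)$ does not depend on $n$. We let $n\to\infty$ with $\alpha$ fixed, and \eqref{eq:theta} gives $\Psi(0)\in\cC(\rho)$. Finally, $\Psi(0)\to\psi_t$ as $\alpha\to\infty$, because $g\to0$ in probability.
\end{proof}

For $\rho=\psi_t$ one has $u=2(t-\sqrt{t^2-1})$, so Proposition \ref{prop:heralded} applies only when $t>5/4$. To reach the whole range in Theorem \ref{thm:states} we use the transformation
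\[
V_sF(z)=e^{2\pi(s-1)|z|^2}F(\sqrt s\,z),\qquad z\in\R^2,\quad s>1 .
\]
Up to normalization this is the Vertigo map of \cite{vertigo}, a noiseless amplification followed by a loss. It is unbounded, so it has to be truncated in a way that preserves both complete positivity and Wigner positivity. The covariance of the Brownian bridge provides such a truncation.

\begin{lemma}\label{lem:vertigo}
Let $\rho$ be a centered two-mode Gaussian state and $s>1$. Suppose that $F=(V_s\otimes I)W\rho$ is integrable. Then there are Wigner-positive maps $\Phi_j:\cT_1\to\cT_1$ such that $(\Phi_j\otimes\id)\rho$ converges in trace norm to a positive operator whose Wigner distribution is $F$.
\end{lemma}
\begin{proof}
We first construct the cut-off. Consider
\[
\beta(x_1,x_2)=\min\{1-x_1,1-x_2\}_+\,\min\{1+x_1,1+x_2\}_+ .
\]
Since $\min\{a,b\}_+=\int_0^\infty\mathbf 1_{r<a}\mathbf 1_{r<b}\,dr$, both factors are positive semidefinite kernels, and so is $\beta$. Moreover $\beta$ is continuous and supported in $[-1,1]^2$, and
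\[
\beta\Big(x+\frac y2,x-\frac y2\Big)=\Big(1-x-\frac{|y|}2\Big)_+\Big(1+x-\frac{|y|}2\Big)_+ .
\]
As a function of $y$ this is zero or a product of two triangle functions, hence positive definite. Put $\beta_L(x_1,x_2)=\beta(x_1/L,x_2/L)$. Then $y\mapsto\beta_L(x+y/2,x-y/2)$ is the Fourier transform of an even positive measure $\mu_{L,x}$, with mass $(1-x^2/L^2)_+$. By L\'evy's continuity theorem, $\mu_{L,x}$ converges weakly to the Dirac mass at $0$ as $L\to\infty$.

By \eqref{eq:wigner}, multiplication of the integral kernel of an operator by $\beta_L$ acts on its Wigner distribution as
\[
C_LH(x,\xi)=\int H(x,\xi-\xi')\,d\mu_{L,x}(\xi').
\]
The operators $C_L$ are contractions of $L^1$ and of $L^2$, and they converge strongly to the identity in both spaces. They commute with multiplication by functions of $x$, and $C_L=\mathbf 1_{|x|\leq L}C_L$. Let $C'_{L}$ be the same operator with $x$ and $\xi$ interchanged. It multiplies by $\beta_{L}(\xi_1,\xi_2)$ the kernel of an operator $Y$ in the momentum representation,
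\begin{equation}\label{eq:momentum}
\widehat Y(\xi_1,\xi_2)=\int WY\Big(x,\frac{\xi_1+\xi_2}2\Big)e^{-2\pi ix(\xi_1-\xi_2)}\,dx .
\end{equation}
Set $T=C'_{L'}V_sC_L$. In this product $V_s$ may be replaced by $\mathbf 1_{|x|\leq L,\,|\xi|\leq L'}V_s$. Hence $T$ is bounded on $L^2$ and is given by a positive kernel of bounded mass.

Next we show that $T$ comes from a completely positive map. Let $X$ have a Schwartz kernel and define $Y$ by $WY=TWX$. We insert \eqref{eq:wigner} in \eqref{eq:momentum} and substitute $x_1=\sqrt s\,x+y/2$, $x_2=\sqrt s\,x-y/2$. This gives
\[
\widehat Y(\xi_1,\xi_2)=\iint\beta_{L'}(\xi_1,\xi_2)\,\beta_L(x_1,x_2)\,J(\xi_1,x_1;\xi_2,x_2)\,X(x_1,x_2)\,dx_1\,dx_2,
\]
where
\begin{align*}
J=\frac1{\sqrt s}\exp\Big(&\frac{\pi(s-1)}2\Big(\frac{(x_1+x_2)^2}s+(\xi_1+\xi_2)^2\Big)\\
&-\pi i\sqrt s\,(\xi_1+\xi_2)(x_1-x_2)-\frac{\pi i}{\sqrt s}(x_1+x_2)(\xi_1-\xi_2)\Big).
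\end{align*}
Expanding the exponent, we obtain
\[
J=\phi(\xi_1,x_1)\,\overline{\phi(\xi_2,x_2)}\,\exp\Big(\pi(s-1)\Big(\xi_1-\frac{ix_1}{\sqrt s}\Big)\Big(\xi_2+\frac{ix_2}{\sqrt s}\Big)\Big),
\]
with
\[
\phi(\xi,x)=s^{-1/4}\exp\Big(\frac{\pi(s-1)}2\Big(\frac{x^2}s+\xi^2\Big)-\pi i\,\frac{s+1}{\sqrt s}\,x\xi\Big).
\]
Since $s>1$, the power series of the exponential shows that $J$ is a positive semidefinite kernel in the variables $(\xi_1,x_1)$ and $(\xi_2,x_2)$. Thus $\beta_{L'}\beta_LJ$ is positive semidefinite, continuous and compactly supported. By Mercer's theorem it equals $\sum_lK_l(\xi_1,x_1)\overline{K_l(\xi_2,x_2)}$, with $\sum_l\|K_l\|_{L^2}^2<\infty$. Regarding the $K_l$ as Hilbert--Schmidt operators, we have $\widehat Y=\sum_lK_lXK_l^*$.

Hence $X\mapsto Y$ extends to a completely positive map $\Phi_{L,L'}$, bounded on the trace class and on the Hilbert--Schmidt class. By density, $W((\Phi_{L,L'}\otimes\id)X)=(T\otimes I)WX$ for every Hilbert--Schmidt operator $X$ and any number of additional modes. So $\Phi_{L,L'}$ is Wigner positive.

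It remains to pass to the limit. The function $H(z,v)=e^{2\pi(1-1/s)x^2}W\rho(z,v)$ satisfies $0\leq H(z,v)\leq F(z/\sqrt s,v)$. Since $F$ is an integrable Gaussian, $H\in L^1\cap L^2$. With all operators acting on the first variable,
\[
V_sC_LW\rho(z,v)=e^{2\pi(s-1)\xi^2}(C_LH)(\sqrt s\,z,v).
\]
The exponential is bounded for $|\xi|\leq L'$. Therefore $TW\rho\to C'_{L'}F$ as $L\to\infty$, and $C'_{L'}F\to F$ as $L'\to\infty$, both in $L^1\cap L^2$.

Along a suitable sequence, the positive operators $(\Phi_{L,L'}\otimes\id)\rho$ thus converge in Hilbert--Schmidt norm to the operator with Wigner distribution $F$. This limit is positive, and it is of trace class because its kernel is a Schwartz function. The traces converge by \eqref{eq:L1}, so the convergence holds in trace norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:states}]
The implication (b)$\implies$(a) is trivial.

To prove (a)$\implies$(c), suppose that $\Delta\geq a$, that is, $p_B\leq1$. The operator $W_A\rho(z_A)$ has Wigner distribution $W\rho(z_A,\cdot)$. By \eqref{eq:precision}, this is a positive multiple of a translate of $G_{I/p_B}$, which is the Wigner distribution of a state. So $\rho\in\cP_A$. By Lemma \ref{lem:obstruction}, $\cC(\rho)\subset\cP_A$ and (a) fails. If $\Delta\geq b$ we argue in the same way with $\cP_B$.

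We now prove (c)$\implies$(b). The assumption means that $p_A,p_B>1$; in particular $a>\Delta\geq1$. The function $(V_s\otimes I)W\rho$ is again of the form \eqref{eq:precision}, with parameters
\[
p_A'=1+s(p_A-1)\geq p_A,\qquad p'_B=p_B,\qquad m'=\sqrt s\,m .
\]
Since $p_Ap_B-m^2=1/\Delta$, we have
\[
D:=p_A'p_B'-m'^2=\frac{a-s(a-1)}\Delta .
\]
We choose $s>1$ slightly smaller than $a/(a-1)$, so that
\[
0<D<\min\{p_A,p_B\}-1 .
\]
Then $(V_s\otimes I)W\rho$ is integrable. By Lemma \ref{lem:vertigo}, $\cC(\rho)$ contains a Gaussian state with parameters $(p_A',p_B',m')$.

Suppose that $p'_A\leq p'_B$; in the other case we exchange the roles of the parties in the next step. Let Alice apply the pure loss channel with transmissivity
\[
\eta=\Big(\frac{m'}{p_B'}\Big)^2=\frac{p_A'p_B'-D}{p_B'^2}<1,
\]
and call the resulting state $\rho'$. Before the loss, $z_B-\sqrt\eta\,\bar z_A$ has covariance $I/p'_B$. Hence, under $W\rho'$, the vector $z_B-\bar z_A$ has covariance $uI$, where
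\[
u=\frac1{p_B'}+1-\eta=1-\frac1{p'_B}\Big(p_A'-1-\frac D{p_B'}\Big)<1 .
\]
By Proposition \ref{prop:heralded} and \eqref{eq:transitive}, $\psi_t\in\cC(\rho')\subset\cC(\rho)$ for every $t\geq1$.
\end{proof}

\begin{corollary}\label{cor:pure}
If $\rho$ is a pure entangled Gaussian state of any number of modes, then $\psi_t\in\cC(\rho)$ for every $t\geq1$.
\end{corollary}
\begin{proof}
Local Gaussian unitaries bring $\rho$ to a tensor product of two-mode squeezed vacua and vacua \cite{BR}. At least one factor is $\psi_{t_0}$ with $t_0>1$. This factor satisfies condition (c), since it has $ab-c^2=1$. We discard the other factors and use \eqref{eq:transitive}.
\end{proof}

\section{Gaussian channels}\label{sec:channels}
For channels, the only new point is that a transmission moves a mode from one party to the other, so we have to check that it respects the obstruction. We write
\[
\kappa=\det K,\qquad\nu=\sqrt{\det\Sigma}.
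\]

\begin{lemma}\label{lem:transmission}
If $\nu\geq1$, the transmission of a mode from Alice to Bob through $\cN$ preserves $\cP_A$. If $\nu\geq\kappa>0$, it preserves $\cP_B$.
\end{lemma}
\begin{proof}
Let $A_1$ be the transmitted mode and $A'$ the rest of Alice's system. Denote by $X$ and $X'$ the operators before and after the transmission.

Suppose that $\nu\geq1$ and $X\in\cP_A$. Fix a point $z$ in the phase space of $A'$, and let $X_z=W_{A'}X(z)$, which is a trace-class operator on $A_1B$. By assumption, $\sigma(z_1):=W_{A_1}X_z(z_1)\geq0$ for all $z_1$. The function $\tr\sigma(z_1)=W(\tr_BX_z)(z_1)$ is integrable by \eqref{eq:L1}. Since $\det\Sigma\geq1$, the function $G_\Sigma(\cdot-Kz_1)$ is the Wigner distribution of a state $\omega_{z_1}$. We have
\[
W_{A'}X'(z)=(\cN\otimes\id)X_z=\int\omega_{z_1}\otimes\sigma(z_1)\,dz_1 ,
\]
as one sees by taking matrix elements in $B$ and comparing Wigner distributions. The right-hand side is positive, so $X'\in\cP_A$.

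Suppose instead that $\nu\geq\kappa>0$ and $X\in\cP_B$. For $z_1\in\R^2$, the function $z\mapsto G_\Sigma(z_1-Kz)$ is a positive multiple of a Gaussian density with covariance $K^{-1}\Sigma K^{-T}$. This matrix has determinant $(\nu/\kappa)^2\geq1$, so the function is the Wigner distribution of an operator $E_{z_1}\geq0$. By Moyal's formula, $W(\cN Y)(z_1)=\tr(YE_{z_1})$ for $Y\in\cT_1$. Hence
\[
W_BX'(z_1,z_B)=\tr_{A_1}\big(W_BX(z_B)\,(I\otimes E_{z_1})\big)\geq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:channels}]
Again (b)$\implies$(a) is trivial. Suppose that (c) fails. If $\kappa\leq0$ then $\nu\geq1$ by \eqref{eq:cp}, so in every case one of the hypotheses of Lemma \ref{lem:transmission} holds. The vacuum lies in $\cP_A\cap\cP_B$. By Lemmas \ref{lem:obstruction} and \ref{lem:transmission}, $\cC(\cN)$ is contained in $\cP_A$ or in $\cP_B$, and (a) fails.

Suppose now that $\nu<\min\{1,\kappa\}$. Bob may add a little Gaussian noise without violating this inequality, so we can assume that $\Sigma$ is invertible. Choose a symplectic matrix $S$ with $S\Sigma S^T=\nu I$. The $2\times 2$ matrix $\kappa^{-1/2}SK$ has determinant $1$, so it is symplectic too. After local Gaussian unitaries we may therefore assume that $K=\sqrt\kappa\,I$ and $\Sigma=\nu I$. Then $(\id\otimes\cN)\psi_t=\rho_{a,b,c}$, with
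\[
a=t,\qquad b=\kappa t+\nu,\qquad c^2=\kappa(t^2-1),\qquad ab-c^2=\nu t+\kappa .
\]
For large $t$ we have $ab-c^2<\min\{a,b\}$. All tensor powers of this state belong to $\cC(\cN)$, so $\cC(\rho_{a,b,c})\subset\cC(\cN)$. Now (b) follows from Theorem \ref{thm:states}.
\end{proof}

\section{Deterministic error correction and the cost of positivity}\label{sec:rates}
In Proposition \ref{prop:heralded}, Bob keeps the output only when the noise $f$ is close to $\Lambda$. If the noise is weak enough, he can instead measure $f$ modulo $\Lambda$ and correct it. This gives the lower bound in Theorem \ref{thm:rates}. The upper bound comes from comparing $\cN_u$ with $\cN_1$, the channel at the threshold of Theorem \ref{thm:channels}.

\begin{proof}[Proof of Theorem \ref{thm:rates}]
We first prove the lower bound, for which we may assume that $u<1/e$. Fix $0\leq R<R'<\log(1/u)-1$, and choose $\delta>0$ with $(1+\delta)e^{R'+1}u<1$. We use the encoding \eqref{eq:encoder} with $n=k-1$ and $\alpha=e^{kR'}$. The lattice $\Lambda$ and the index $j$ will depend on $k$.

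Consider the ellipsoid
\[
B=\big\{f\in\R^{2n}:\ 2\pi(\alpha^{-1}|f_1|^2+|f_2|^2+\dots+|f_n|^2)\leq(1+\delta)un\big\}.
\]
By \eqref{eq:G} and the law of large numbers, $\Prob(f\notin B)\to0$ as $k\to\infty$. The volume of $B$ is
\[
|B|=\frac\alpha{n!}\Big(\frac{(1+\delta)un}2\Big)^n\leq\alpha\Big(\frac{(1+\delta)eu}2\Big)^n .
\]
The function $\varphi(\lambda)=\Prob(f+\lambda\in B)$ is a Schwartz function with integral $|B|$. By Lemma \ref{lem:BS} there is an admissible $\Lambda$ with
\[
\sum_{\lambda\in\Lambda\setminus\{0\}}\Prob(f+\lambda\in B)\leq2\alpha\big((1+\delta)eu\big)^n\longrightarrow0 .
\]
For $\theta\in\T_\Lambda$, let $d(\theta)=(d_1(\theta),\dots,d_n(\theta))$ be the point of $B$ in the class $\theta$ if there is exactly one, and $0$ otherwise. We also regard $d$ as a periodic function on $\R^{2n}$. The two estimates above give
\begin{equation}\label{eq:decoding}
\Prob(d(f)\neq f)\longrightarrow0 .
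\end{equation}

The decoder $\mathcal D_k$ works as follows. Bob undoes $U_S$ and measures the modes $1,\dots,n$ with the operator-valued measure $\Op(F_j(\cdot-\theta))\,d\theta$. This measure is positive by Section \ref{sec:lattices}, and its total mass is the identity. On the outcome $\theta$ he displaces mode $0$ by $-\vartheta\,\overline{d_1(\theta)}$. In phase space the last two steps amount to drawing $\theta$ with density $F_j(z-\theta)$ and translating $z_0$. Hence $\mathcal D_k$ is a Wigner-positive channel.

By \eqref{eq:decoded}, given $(f,g)$ the outcome $\theta$ has density $F_j^\sharp(f-\theta)$. Thus $\theta=f+\epsilon$ modulo $\Lambda$, where $\epsilon\in\R^{2n}$ is independent of $(f,g)$. By Lemma \ref{lem:grid} we may choose $\epsilon$ so that it tends to $0$ in probability as $j\to\infty$. Since $f$ has a density, the law of $f+\epsilon$ then tends to that of $f$ in total variation. For each $k$ we take $j$ so large that this distance and $\Prob(|\epsilon|>1/\alpha)$ are both at most $1/k$. By \eqref{eq:decoding}, $d(\theta)=f+\epsilon$ with probability tending to $1$.

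By \eqref{eq:f0} and \eqref{eq:decoded}, the composite channel is
\[
X\mapsto\E\big[w(v)Xw(v)^*\big],\qquad v=g+\vartheta\big(\bar f_1-\overline{d_1(\theta)}\big).
\]
With probability tending to $1$ we have $|v|\leq|g|+1/\alpha$. Since $g$ has covariance $(u/\alpha)I$ and $t_k/\alpha\to0$, it follows that $t_k|v|^2\to0$ in probability. In particular the composite channel converges to the identity on every state, which proves the last assertion of the theorem. Bob's marginal of $\psi_t$ has Wigner distribution $G_{tI}$, so by \eqref{eq:char} the overlap of the output with $\psi_{t_k}$ is
\[
\E\,\big|\tr\big(\psi_{t_k}(I\otimes w(v))\big)\big|^2=\E\,e^{-\pi t_k|v|^2}\longrightarrow1 .
\]
As $\psi_{t_k}$ is pure, the rate $R$ is achievable.

We now prove the upper bound. Let $R$ be achieved by channels $\mathcal E_k,\mathcal D_k$, and write $t=t_k$. We define a probability law $\Prob_u$ as follows. The pair $(z_A,z)$ has density $W((\id\otimes\mathcal E_k)\psi_t)$. The noise $\zeta\in\R^{2k}$ is independent of it, with density $G_{uI}$. Finally $z_B$ is drawn from the Markov kernel of $\mathcal D_k$ at the point $z+\zeta$. The density of $(z_A,z_B)$ is then the Wigner distribution of the output state. Let $\Prob_1$ be defined in the same way, with the same code but with $u=1$. Consider the event
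\[
\Omega=\{\pi|z_B-\bar z_A|^2\leq1/t\}.
\]

Under $W\psi_t$, the vector $z_B-\bar z_A$ has covariance $2(t-\sqrt{t^2-1})I\leq(2/t)I$, so $\Omega$ has probability at least $1-1/e$. The components $x_B-x_A$ and $\xi_B+\xi_A$ of this vector become the two position variables after a symplectic change of coordinates. Hence there is a projection $P$ such that $\int_\Omega W\omega=\tr(\omega P)$ for every Wigner-positive state $\omega$. Since the output is close to $\psi_t$ in trace norm, $\Prob_u(\Omega)\geq1/2$ for large $k$.

Under $\Prob_1$, given $(z_A,z)$, the density of $z+\zeta$ is the Wigner distribution of a coherent state. So the conditional density of $z_B$ is the Wigner distribution of a one-mode state, and it is bounded by $2$. The event $\Omega$ confines $z_B$ to a disc of area $1/t$. Therefore $\Prob_1(\Omega)\leq2e^{-kR}$.

Finally, $d\Prob_u/d\Prob_1=G_{uI}(\zeta)/G_I(\zeta)$. Under $\Prob_u$, the logarithm of this ratio is a sum of $k$ independent, identically distributed variables with mean
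\[
R_0=\log\frac1u-1+u .
\]
For every $\delta>0$, the law of large numbers now gives
\[
\frac12\leq\Prob_u(\Omega)\leq o(1)+e^{k(R_0+\delta)}\Prob_1(\Omega)\leq o(1)+2e^{k(R_0+\delta-R)} .
\]
Hence $R\leq R_0$.
\end{proof}

\section{Further examples}\label{sec examples}
\subsection{Loss, amplification and additive noise}
For the pure loss channel we have $\kappa=\eta$ and $\nu=1-\eta$. By Theorem \ref{thm:channels}, it can distribute pure entanglement without Wigner negativity if and only if $\eta>1/2$. With arbitrary operations this is possible for every $\eta>0$ \cite{PLOB}. For thermal loss with $N$ photons in the environment, $\nu=(1-\eta)(2N+1)$, and the condition becomes
\[
\eta>\frac{2N+1}{2N+2}.
\]
The quantum-limited amplifier of gain $\kappa\geq1$ has $\nu=\kappa-1$, and the condition is $\kappa<2$. For $\cN_u$ it is $u<1$, whereas this channel breaks entanglement only when $u\geq2$.

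\subsection{A source in the middle of a lossy line}
Send both modes of $\psi_t$, $t>1$, through pure loss channels of transmissivity $\eta>0$. The result is $\rho_{a,a,c}$, with
\[
a=1+\eta(t-1),\qquad a^2-c^2=1+2\eta(1-\eta)(t-1).
\]
Condition (c) of Theorem \ref{thm:states} reduces to $\eta>1/2$, whatever the squeezing. These states are entangled for all $\eta>0$, hence distillable by arbitrary operations \cite{GDCZ}. For $\eta\leq1/2$ they lie in $\cP_A\cap\cP_B$. Since the map $\Psi$ in Lemma \ref{lem:obstruction} is arbitrary, \textit{both} parties then have to use Wigner negativity.

\subsection{General Gaussian states}
The proof of (a)$\implies$(c) in Theorem \ref{thm:states} applies to every bipartite Gaussian state, with any number of modes. If the conditional covariance of $z_B$ given $z_A$ is the covariance of a state, then $\rho\in\cP_A$, and symmetrically for $\cP_B$. Thus Gaussian steerability in both directions is always necessary for distillation without negativity. We have proved that it is sufficient for two-mode squeezed thermal states and for pure states. We do not know whether it is sufficient for all Gaussian states, even with two modes.

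We have also not estimated the success probabilities in Theorems \ref{thm:states} and \ref{thm:channels}, and the exact value of $Q_W(u)$ for fixed $0<u<1$ remains open.

\begin{thebibliography}{99}

\bibitem{BR} A.~Botero and B.~Reznik, Modewise entanglement of Gaussian states, \textit{Phys. Rev. A} 67 (2003), 052311.

\bibitem{BK} S.~L.~Braunstein and H.~J.~Kimble, Teleportation of continuous quantum variables, \textit{Phys. Rev. Lett.} 80 (1998), 869--872.

\bibitem{BS} P.~Buser and P.~Sarnak, On the period matrix of a Riemann surface of large genus, \textit{Invent. Math.} 117 (1994), 27--56.

\bibitem{chakrabarty} S.~Chakrabarty, Exact catalysis cannot overcome the Gaussian-steering barrier for remote Wigner negativity, arXiv:2610.08509 (2026).

\bibitem{ESP} J.~Eisert, S.~Scheel and M.~B.~Plenio, Distilling Gaussian states with Gaussian operations is impossible, \textit{Phys. Rev. Lett.} 89 (2002), 137903.

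\bibitem{fiurasek} J.~Fiur\'a\v{s}ek, Gaussian transformations and distillation of entangled Gaussian states, \textit{Phys. Rev. Lett.} 89 (2002), 137904.

\bibitem{folland} G.~B.~Folland, \textit{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{GFF} L.~Garc\'ia-\'Alvarez, A.~Ferraro and G.~Ferrini, From the Bloch sphere to phase space representations with the Gottesman--Kitaev--Preskill encoding, arXiv:1911.12346 (2019).

\bibitem{GC} G.~Giedke and J.~I.~Cirac, Characterization of Gaussian operations and distillation of Gaussian states, \textit{Phys. Rev. A} 66 (2002), 032316.

\bibitem{GDCZ} G.~Giedke, L.-M.~Duan, J.~I.~Cirac and P.~Zoller, Distillability criterion for all bipartite Gaussian states, \textit{Quantum Inf. Comput.} 1 (2001), no.~3, 79--86.

\bibitem{GKP} D.~Gottesman, A.~Kitaev and J.~Preskill, Encoding a qubit in an oscillator, \textit{Phys. Rev. A} 64 (2001), 012310.

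\bibitem{HP} J.~Harrington and J.~Preskill, Achievable rates for the Gaussian quantum channel, \textit{Phys. Rev. A} 64 (2001), 062301.

\bibitem{HW} A.~S.~Holevo and R.~F.~Werner, Evaluating capacities of bosonic Gaussian channels, \textit{Phys. Rev. A} 63 (2001), 032312.

\bibitem{hudson} R.~L.~Hudson, When is the Wigner quasi-probability density non-negative?, \textit{Rep. Math. Phys.} 6 (1974), 249--252.

\bibitem{lieb} E.~H.~Lieb, Integral bounds for radar ambiguity functions and Wigner distributions, \textit{J. Math. Phys.} 31 (1990), 594--599.

\bibitem{mari} A.~Mari and J.~Eisert, Positive Wigner functions render classical simulation of quantum computation efficient, \textit{Phys. Rev. Lett.} 109 (2012), 230503.

\bibitem{NR} F.~Nicola and F.~Riccardi, The Hudson theorem in LCA groups and infinite quantum spin systems, arXiv preprint, July 2025.

\bibitem{NFC} J.~Niset, J.~Fiur\'a\v{s}ek and N.~J.~Cerf, No-go theorem for Gaussian quantum error correction, \textit{Phys. Rev. Lett.} 102 (2009), 120501.

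\bibitem{NGJ} K.~Noh, S.~M.~Girvin and L.~Jiang, Encoding an oscillator into many oscillators, \textit{Phys. Rev. Lett.} 125 (2020), 080503.

\bibitem{PLOB} S.~Pirandola, R.~Laurenza, C.~Ottaviani and L.~Banchi, Fundamental limits of repeaterless quantum communications, \textit{Nat. Commun.} 8 (2017), 15043.

\bibitem{simon} B.~Simon, \textit{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{soto} F.~Soto and P.~Claverie, When is the Wigner function of multidimensional systems nonnegative?, \textit{J. Math. Phys.} 24 (1983), 97--100.

\bibitem{takahashi} H.~Takahashi, J.~S.~Neergaard-Nielsen, M.~Takeuchi, M.~Takeoka, K.~Hayasaka, A.~Furusawa and M.~Sasaki, Non-Gaussian entanglement distillation for continuous variables, arXiv:0907.2159 (2009).

\bibitem{vertigo} Z.~Van Herstraeten, J.~Davis, N.~C.~Dias, J.~N.~Prata, N.~J.~Cerf and U.~Chabaud, Extreme non-negative Wigner functions, arXiv:2512.14831 (2025).

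\bibitem{veitch} V.~Veitch, N.~Wiebe, C.~Ferrie and J.~Emerson, Efficient simulation scheme for a class of quantum optics experiments with non-negative Wigner representation, \textit{New J. Phys.} 15 (2013), 013037.

\bibitem{walschaers} M.~Walschaers, On quantum steering and Wigner negativity, \textit{Quantum} 7 (2023), 1038.

\bibitem{WT} M.~Walschaers and N.~Treps, Remote generation of Wigner negativity through Einstein--Podolsky--Rosen steering, \textit{Phys. Rev. Lett.} 124 (2020), 150501.

\bibitem{weedbrook} C.~Weedbrook, S.~Pirandola, R.~Garc\'ia-Patr\'on, N.~J.~Cerf, T.~C.~Ralph, J.~H.~Shapiro and S.~Lloyd, Gaussian quantum information, \textit{Rev. Mod. Phys.} 84 (2012), 621--669.

\bibitem{WJD} H.~M.~Wiseman, S.~J.~Jones and A.~C.~Doherty, Steering, entanglement, nonlocality, and the Einstein--Podolsky--Rosen paradox, \textit{Phys. Rev. Lett.} 98 (2007), 140402.

\end{thebibliography}

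\end{document}
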